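\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\QED}{{\hfill$\Box$\medskip}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\dvol}{\,\mathrm{dvol}}

\begin{document}
\begin{center}
{\Large \bf A short proof of the Petean--Yun surgery theorem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Petean and Yun bounded from below the Yamabe invariant of a connected sum
along a submanifold of codimension at least 3. We prove their theorem by
writing the sum as one explicit level set in a fixed Riemannian manifold.
The curvature estimate is a single computation of a Hessian, and no surgery
theorem is assumed.
\end{abstract}

\section{Introduction}

Let $M$ be a closed smooth manifold of dimension $n\geq 3$, and write $s_g$
for the scalar curvature of a metric $g$. The Yamabe constant of a conformal
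class $\mathcal C$ and the {\it Yamabe invariant} of $M$ are
$$Y(M,\mathcal C)=\inf_{g\in\mathcal C}
\frac{\int_M s_g\dvol_g}{\Vol_g(M)^{(n-2)/n}},
\qquad Y(M)=\sup_{\mathcal C}Y(M,\mathcal C).$$

By the work of Yamabe \cite{Yamabe}, Trudinger \cite{Trudinger}, Aubin
\cite{Aubin} and Schoen \cite{Schoen}, every conformal class on a closed
connected manifold of dimension at least 3 contains a metric of constant
scalar curvature. This is the only result beyond basic Riemannian geometry
that we will quote. It has the well known consequence that $Y(M)$, when it is
not positive, is determined by
$$I(M)=\inf_g\int_M (s_g^-)^{n/2}\dvol_g ,\qquad s_g^-=\max\{-s_g,0\},$$
where $g$ runs over all metrics on $M$ (see Lemma 3).

Our purpose is to give a short proof of the following theorem.

\begin{theorem}[Petean--Yun \cite{PY}]
Let $W$ be a closed $k$-manifold embedded with trivial normal bundle in each
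of two closed $n$-manifolds $M_1$ and $M_2$, where $k\leq n-3$. Let
$M_{1,2}^W$ be their connected sum along $W$.

a) If $Y(M_1)\leq 0$ and $Y(M_2)\leq 0$, then
$$Y(M_{1,2}^W)\geq-\left(|Y(M_1)|^{n/2}+|Y(M_2)|^{n/2}\right)^{2/n}.$$

b) If $Y(M_1)\leq 0<Y(M_2)$, then $Y(M_{1,2}^W)\geq Y(M_1)$.
\end{theorem}

To define the sum, put $m=n-k$ and choose tubular neighbourhoods
$h_i:W\times{\bf R}^m\to M_i$ of $W$. Then $M_{1,2}^W$ is the union of $M_1-W$
and $M_2-W$, with $h_1(w,y)$ identified with $h_2(w,y/|y|^2)$ for $y\neq 0$.
The theorem holds for every choice of the $h_i$, and none of the manifolds
needs to be connected. Taking for $W\subset M_2$ the standard
$S^k\subset S^n$ gives:

\begin{corollary}
If $Y(M)\leq 0$, a surgery of codimension at least 3 on $M$ does not decrease
the Yamabe invariant.
\end{corollary}

The case $k=0$ is due to Kobayashi \cite{Kobayashi}. The proof in \cite{PY}
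builds on the surgery theorem for positive scalar curvature of Gromov--Lawson
\cite{GL} and Schoen--Yau \cite{SY}. It bends each $M_i-W$, in several stages,
into a manifold with a cylindrical end, and then matches the ends by two
homotopies of metrics, keeping track of volume throughout. Ammann, Dahl and
Humbert \cite{ADH} obtain a stronger theorem by analysing the Yamabe equation
on long necks. They also point to \cite[Proposition 4.1]{LeBrun} and \cite{AB}
for other approaches to Corollary 1. Recently Frenck, Hanke and Hirsch
\cite{FHH} constructed explicit Gromov--Lawson handles in $M\times[0,1]$,
starting from a Euclidean model and estimating the error terms.

We borrow three ideas. The first, from \cite{GL}, is to apply the Gauss
equation to a tube of varying radius. Conditions on the radius like the one in
Lemma 1(i) are familiar from that construction (see \cite{EF}). The second is
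to place the whole surgered manifold in one ambient space, as in
Lawson--Michelsohn \cite{LM} and Carr \cite{Carr}. The closest account is
Gromov's \cite[\S 1.3]{Gromov}, which refers to the staged bending for the
smoothing and leaves the radius function as an exercise. The third is to
estimate $I$ in place of $Y$, as in the work of LeBrun and Ishida--LeBrun
\cite{LeBrun,IL}.

What we add is a radius function which is a smoothed power $u^{1+a}$, with $a$
small, together with a way of estimating the curvature that needs no precise
constants. The second fundamental form of the neck turns out to be
proportional to a small perturbation of a semidefinite form of rank at
least~2. This holds for any ambient metric that is a product where the radius
varies, and in any tubular coordinates. So there is no staged bending, no
expansion in geodesic coordinates and no deformation to a standard metric.
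Section 2 contains the construction, and Section 3 deduces the theorem.

\section{The main construction}

Let $g_1$, $g_2$ be any metrics on $M_1$, $M_2$. Using the $h_i$, regard
$U=W\times\{|y|<2\}$ as an open subset of both manifolds. Extend the function
$r=|y|$ from $U$ to each $M_i$ so that it is smooth away from $W$ and at least
2 outside $U$. For $0<a<1$ let $M_i^a$ be the compact set
$\{r\geq a\}\subset M_i$.

For every small $a>0$, and every $\epsilon>0$ which is small enough in terms
of $a$, we will construct a Riemannian manifold $(X,\hat g)$ diffeomorphic to
$M_{1,2}^W$. It is the union of a neck $N$ and copies of $M_1^a$ and $M_2^a$,
and it has these properties:

\medskip

a) for fixed $a$, $\hat g\to g_i$ smoothly on $M_i^a$ as $\epsilon\to 0$;

b) $\Vol_{\hat g}(N)\leq Ca^2$;

c) $s_{\hat g}\geq -C$ on $N$.

\medskip

\noindent
The constant $C$ is independent of $a$ and $\epsilon$. In Step 1 we define $X$
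and read off (a) and (b). In Step 2 we prove (c).

\bigskip

{\it Step 1}: Gluing along the common open subsets, form the $(n+1)$-manifold
$$Z=\big(M_1\times(-\infty,-1)\big)\ \cup\ \big(U\times{\bf R}\big)\ \cup\
\big(M_2\times(1,\infty)\big).$$
Both $r$ and the last coordinate $t$ are functions on $Z$. Give $Z$ the metric
$$G=(1-\chi(t))\,g_1+\chi(t)\,g_2+dt^2,$$
where $\chi:{\bf R}\to[0,1]$ is smooth, equal to 0 for $t\leq-1$ and equal to
1 for $t\geq1$. Hessians $\nabla^2$, sectional curvatures $\sec$ and norms of
tensors refer to $G$, while $|dy|^2$ stands for $\sum dy_\alpha^2$. Choose a
metric $g_W$ on $W$ and let $G_0=g_W+|dy|^2+dt^2$. There is a constant
$L\geq1$ such that, on the compact set $K=W\times\{|y|\leq1\}\times[-2,2]$,
\begin{equation}\label{L}
L^{-1}G\leq G_0\leq LG,\qquad |\sec|\leq L,\qquad
\sum_{\alpha=1}^m|\nabla^2y_\alpha|^2\leq L^2 .
\end{equation}
All of this is fixed before $a$ and $\epsilon$ are chosen.

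Now let $0<a\leq(4nL^2)^{-2}$. Take any smooth non-decreasing function $\psi$
with $\psi(u)=1$ for $u\leq0$ and $\psi(u)=u^{1+a}$ for $u\geq2$. For
$0<\epsilon<1$ put
$$R(t)=\epsilon^{1+a/2}\,\psi\!\left(\frac{|t|-1}{\epsilon}\right),
\qquad \delta=\epsilon^{a/(2+2a)}.$$
The function $R$ is smooth, positive, non-decreasing in $|t|$ and constant on
$[-1,1]$.

\begin{lemma}
If $\epsilon$ is small enough, then

(i) $|RR''|\leq a(1+R'^2)$ everywhere;

(ii) for $\rho\geq a$, $R(t)=\rho$ if and only if
$|t|=1+\delta\rho^{1/(1+a)}$.
\end{lemma}

{\it Proof}: For $|t|\leq1+2\epsilon$ we have $R\leq4\epsilon$ and
$|RR''|\leq\epsilon^a\max_{[0,2]}|\psi\psi''|$. Both bounds are less than $a$
when $\epsilon$ is small. For $|t|\geq1+2\epsilon$ we have
$R=((|t|-1)/\delta)^{1+a}$, and so $RR''=\frac{a}{1+a}R'^2$. Both claims
follow. \QED

Define
$$X=\{r=R(t)\}\subset Z,\qquad \hat g=G|_X,\qquad N=X\cap\{r\leq a\}.$$
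The part of $X$ where $r<2$ is the tube of points $(w,R(t)\theta,t)$ with
$w\in W$, $\theta\in S^{m-1}$ and $|t|<T$, where $R(T)=2$. By (ii), the part
where $r\geq a$ consists of the two graphs
$$t=(-1)^i\left(1+\delta\,r^{1/(1+a)}\right)\quad\mbox{over }M_i^a,
\qquad i=1,2.$$
Hence $X$ is a smooth closed hypersurface. To identify it with $M_{1,2}^W$,
take a diffeomorphism $\lambda:(-T,T)\to(1/2,2)$ equal to $R$ near $-T$ and to
$1/R$ near $T$. Send $(w,R(t)\theta,t)$ to $h_1(w,\lambda(t)\theta)$, and
project the rest of $X$ onto $M_1-U$ and $M_2-U$. These maps fit together to a
diffeomorphism.

On the graphs $\hat g=g_i+\delta^2\big(d(r^{1/(1+a)})\big)^2$. Since
$\delta\to0$ as $\epsilon\to0$, this gives~(a).

The neck is the part of the tube where $|t|\leq\tau=1+\delta a^{1/(1+a)}$. As
$\tau\leq2$, it lies in $K$. Its volume for $G_0$ is
$\Vol(W)\Vol(S^{m-1})$ times
$$\int_{-\tau}^{\tau}R^{m-1}\sqrt{1+R'^2}\,dt
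\leq a^{m-1}\int_{-\tau}^{\tau}(1+|R'|)\,dt\leq a^2(4+2a).$$
By (\ref{L}) its volume for $G$ is at most $L^{n/2}$ times as large, which
gives (b).

\bigskip

{\it Step 2}: Near $N$, the hypersurface $X$ is the zero set of
$F=\frac12(|y|^2-R(t)^2)$, and $dF\neq0$ because $y\neq0$. Its second
fundamental form is therefore $\pm Q/|dF|$, where $Q$ is the restriction of
$\nabla^2F$ to $TX$. At a point of $N$ let $\mu_1\geq\dots\geq\mu_n$ be the
eigenvalues of $Q$ with respect to $\hat g$, with orthonormal eigenvectors
$e_1,\dots,e_n$. The Gauss equation reads
\begin{equation}\label{Gauss}
s_{\hat g}=\sum_{j\neq l}\sec(e_j,e_l)
+\frac1{|dF|^2}\sum_{j\neq l}\mu_j\mu_l .
\end{equation}
The first sum is at least $-n^2L$. So (c) follows from the next lemma.

\begin{lemma}
At every point of $N$ we have $\sum_{j\neq l}\mu_j\mu_l\geq 1/(4L^2)$.
\end{lemma}

{\it Proof}: By the chain rule,
$$\nabla^2F=|dy|^2+\sum_\alpha y_\alpha\nabla^2y_\alpha
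-(R'^2+RR'')\,dt^2-RR'\,\nabla^2t .$$
The last term vanishes: $R'=0$ where $|t|\leq1$, and $\nabla^2t=0$ where
$|t|>1$, since $G$ is a product there. On $TX$ we have $dr=R'\,dt$. Thus
$Q=B+E$, with
$$B=|dy|^2-dr^2,\qquad
E=\sum_\alpha y_\alpha\nabla^2y_\alpha-RR''\,dt^2 .$$

Let $v$ be a unit vector tangent to $X$ at the given point. From $|y|\leq a$,
Lemma 1(i) and (\ref{L}) we get
$$|E(v,v)|\leq La+a\left(dt(v)^2+dr(v)^2\right)\leq 2La .$$
Also $0\leq B(v,v)\leq G_0(v,v)\leq L$. If $v$ is tangent to the sphere in $X$
on which $w$ and $t$ are constant, then $B(v,v)=G_0(v,v)\geq1/L$. This sphere
has dimension $m-1\geq2$, by the hypothesis on the codimension. The min-max
principle now gives
$$\mu_1\geq\mu_2\geq\frac1L-2La\geq\frac1{2L},\qquad
-2La\leq\mu_j\leq 2L\quad\mbox{for all }j.$$
So $\mu_1\mu_2\geq1/(4L^2)$, and every product $\mu_j\mu_l$ is at least
$-4L^2a$. By the choice of $a$,
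$$\sum_{j\neq l}\mu_j\mu_l\geq\frac1{2L^2}-4n^2L^2a\geq\frac1{4L^2}.$$
\QED

The construction is complete.

\medskip

{\it Remark}: Although we will not need it, the same metric proves the theorem
of \cite{GL,SY}. Indeed $|dF|^2\leq La^2(1+R'^2)$ on $N$, so the last term of
(\ref{Gauss}) is at least $1/(4L^3a^2(1+R'^2))$. For small $a$ this makes
$s_{\hat g}>0$ where $|t|\leq1$. On the rest of $N$ the first sum in
(\ref{Gauss}) equals $s_{g_i}-2\,\mathrm{Ric}_{g_i}(\nu,\nu)$, where $\nu$ is
the component along $M_i$ of the unit normal. Since $|\nu|^2\leq L/(1+R'^2)$,
we get $s_{\hat g}\geq s_{g_i}$ there for small $a$. Together with (a), this
shows that if $g_1$ and $g_2$ have positive scalar curvature, then so does
$\hat g$ for small $\epsilon$.

\section{Proof of Theorem 1}

The following relation between $Y$ and $I$ is known (see \cite{BCG,IL}). We
include the proof.

\begin{lemma}
For every closed manifold $M$ of dimension $n\geq3$,
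$$\min\{Y(M),0\}=-I(M)^{2/n}.$$
\end{lemma}

{\it Proof}: Let $g$ be any metric and let $\tilde g=u^{4/(n-2)}g$, so that
$\Vol_{\tilde g}(M)=\int_M u^{2n/(n-2)}\dvol_g$. The formula for a conformal
change and H\"older's inequality give
\begin{align*}
\int_M s_{\tilde g}\dvol_{\tilde g}
&=\int_M\left(\frac{4(n-1)}{n-2}|du|_g^2+s_gu^2\right)\dvol_g\\
&\geq-\left(\int_M(s_g^-)^{n/2}\dvol_g\right)^{2/n}
\Vol_{\tilde g}(M)^{(n-2)/n}.
\end{align*}
Hence $Y(M)\geq-I(M)^{2/n}$, which settles the case $I(M)=0$.

Suppose that $I(M)>0$. In a given class $\mathcal C$ choose $g$ with constant
scalar curvature on each component. At least one of these constants is
negative, and after scaling we may assume that all the negative ones equal
$-1$. The corresponding components have total volume
$V=\int_M(s_g^-)^{n/2}\dvol_g\geq I(M)$. Scaling the other components, if
there are any, by a factor tending to 0, we find
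$Y(M,\mathcal C)\leq-V^{2/n}\leq-I(M)^{2/n}$. As $\mathcal C$ was arbitrary,
$Y(M)=-I(M)^{2/n}$. \QED

{\it Proof of Theorem 1}: Apply the construction of Section 2 to any metrics
$g_1$ and $g_2$. By (b) and (c),
$$I(M_{1,2}^W)\leq\int_X(s_{\hat g}^-)^{n/2}\dvol_{\hat g}
\leq C^{1+n/2}a^2+\sum_{i=1}^2\int_{M_i^a}(s_{\hat g}^-)^{n/2}\dvol_{\hat g}.$$
Let $\epsilon\to0$, using (a), and then let $a\to0$. This yields
$$I(M_{1,2}^W)\leq\sum_{i=1}^2\int_{M_i}(s_{g_i}^-)^{n/2}\dvol_{g_i}.$$
Taking the infimum over $g_1$ and $g_2$ we obtain
$I(M_{1,2}^W)\leq I(M_1)+I(M_2)$. By Lemma 3,
$$Y(M_{1,2}^W)\geq-\big(I(M_1)+I(M_2)\big)^{2/n}.$$
The same lemma says that $I(M_i)=|Y(M_i)|^{n/2}$ if $Y(M_i)\leq0$, and that
$I(M_i)=0$ if $Y(M_i)>0$. Substituting these values gives both parts of the
theorem. \QED

\end{document}
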